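\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\title{Finding the root and the geometry of random nearest neighbor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the random $k$-nearest neighbor graph, uniform points arrive one at a time in the $d$-dimensional torus and each is joined to its $k$ nearest predecessors. We ask what can be learned about this process from the unlabeled graph alone, without positions or edge lengths.

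For every $d\ge2$ and $k\ge4$, we solve the root finding problem up to constant factors. An efficient algorithm that sees only the graph returns $O(\log(1/\e))$ vertices which include the root with probability at least $1-\e$, and $\Omega(\log(1/\e))$ vertices are necessary even if the whole embedding is given. The upper bound rests on two further results. First, for every $d\ge2$ and $k\ge2$, the graph determines its geometry: all pairwise distances can be estimated efficiently, with uniformly small error. Second, for $k\ge4$, the geometry rules out all but a bounded expected number of candidates for the root. This holds for any points with distinct pairwise distances, in any metric space, inserted in random order.
\end{abstract}

\maketitle

\section{Introduction}

Network archaeology seeks to infer the past of a growing network from a single late snapshot. Its basic problem is to find the first vertex, or \emph{root} \cite{BDL}. Brandenberger, Marcussen, Mossel and Sudan \cite{BMMS} brought this problem to networks whose growth is driven by geometry. For the random nearest neighbor tree in dimension $d\ge2$, observed with its embedding, they showed that the number of candidates needed for error probability $\e$ lies between
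\[
\Omega\Big(\frac{\log(1/\e)}{\log\log(1/\e)}\Big)\qquad\text{and}\qquad \exp\Big(O\Big(\frac{\log(1/\e)}{\log\log(1/\e)}\Big)\Big).
\]
They asked whether polylogarithmically many candidates suffice, whether geometry excludes all but few vertices even for an arbitrary point set in random order, and whether the root can be found with no geometric information.

We study these questions when each new vertex is joined to several nearest neighbors. With at least four neighbors, all three have a positive answer. Moreover, geometric information improves the optimal number of candidates by at most a constant factor. The reason is that two neighbors per vertex are already enough to encode the geometry in the graph. Our results do not cover the tree itself.

\subsection*{Random nearest neighbor graphs}
Fix integers $d\ge2$ and $k\ge2$. Let $x_1,x_2,\dots$ be independent uniform points of the unit torus $\T^d$ with its Euclidean distance $\dist$. Vertex $i$ has position $x_i$ and is joined to the $\min(k,i-1)$ nearest vertices in $[i-1]$, which are its \emph{parents}. We write $G_n$ for the resulting undirected graph on $[n]$, and call it the \emph{$k$-NN graph}. Taking $k=1$ would give the tree of \cite{Ste,LM,BMMS}. For larger $k$, the model is an idealized form of the navigable small world graph used in similarity search \cite{MPLK}.

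\subsection*{Root finding with and without geometry}
We use the three observation models introduced in \cite{BMMS}.

\begin{defn}
A \emph{graph} root finding algorithm receives $G_n$ with its labels removed. A \emph{metric} algorithm also receives the edge lengths, and an \emph{embedded} algorithm also receives the positions. Given $\e>0$, the algorithm must return a \emph{confidence set} $H(\e,n)$ of at most $K(\e)$ vertices such that $\liminf_{n\to\infty}\P\{1\in H(\e,n)\}\ge1-\e$.
\end{defn}

Our main result gives the optimal order of $K(\e)$ in all three models.

\begin{thm}\label{thm:root}
Let $d\ge2$ and $k\ge4$. There are $c_1,c_2>0$ such that the following holds for all sufficiently small $\e>0$. There is a graph root finding algorithm, running in time polynomial in $n$, with $K(\e)\le c_1\log(1/\e)$. Every embedded root finding algorithm, whatever its running time, has $K(\e)\ge c_2\log(1/\e)$.

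For $k\in\{2,3\}$ the same lower bound holds, and there is a polynomial-time graph root finding algorithm with $K(\e)=O(1/\e)$.
\end{thm}

The algorithm begins by reconstructing the geometry.

\begin{thm}\label{thm:geometry}
Let $d\ge2$, $k\ge2$ and $\zeta>0$. There is a polynomial-time algorithm that receives the unlabeled graph $G_n$ and returns numbers $\hat d(u,v)$ such that, for all sufficiently large $n$,
\[
\P\Big\{\max_{u,v\in[n]}\big|\hat d(u,v)-\dist(x_u,x_v)\big|\le\zeta\Big\}\ge1-\zeta.
\]
\end{thm}

It then discards the vertices that the geometry rules out. The first moment bound behind this step does not depend on the dimension, or even on the space.

\begin{thm}\label{thm:universal}
For every $k\ge4$ there is a constant $C_k$ with the following property. Take any finite metric space with distinct pairwise distances, and build the $k$-NN graph by inserting its points in uniformly random order. Given the unlabeled graph and all pairwise distances, a polynomial-time algorithm returns a set that always contains the root and has expected size at most $C_k$.
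\end{thm}

\subsection{Challenges and proof ideas}
The first $k$ vertices form a clique, but cliques are common in a geometric graph. We show that any other clique from which the graph could have grown is joined to the true one by a sequence of cliques, each obtained from the last by exchanging one vertex. The nearest neighbor rule must hold along this sequence in both directions. When time is run backwards, the vertices of a clique leave in uniformly random order. We find that at most $2k-2$ of the $k(k-1)$ choices for the first two departures are compatible with the geometry. For $k\ge4$ this implies that vertex $t$ is a candidate with probability $O(t^{-\theta})$ for some $\theta>1$. On the torus we follow many sequences at once, and obtain an exponential tail for the number of candidates.

The obstacle to recovering the geometry is that early vertices create long edges, so graph distance does not follow Euclidean distance. These vertices also collect many neighbors. We therefore give each edge a weight that grows quickly with the smaller of its two degrees, and show that weighted distances between nearby vertices are asymptotically proportional to Euclidean distances. For this to work, it must be possible to avoid the heavy edges. This is where the second neighbor is used: late vertices eventually join any two nearby parts of the graph.

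For the lower bound, we place the early vertices along a self-similar binary tree, each of whose leaves could have been the start of the process. Producing $K$ leaves in this way has probability $e^{-O(K)}$.

\subsection{Related work}
Confidence sets for the root were introduced by Bubeck, Devroye and Lugosi \cite{BDL}. For uniform attachment trees the optimal size is $\exp(\Theta(\sqrt{\log(1/\e)}))$ \cite{BDL,AFKLT}. Non-geometric networks with cycles are treated in \cite{BCL,DLM,BS}. Lichev and Mitsche \cite{LM} proposed root finding for nearest neighbor trees. The closest work to ours is \cite{BMMS}. We take from it two ideas: using geometry to exclude candidates with certainty, and proving lower bounds by reordering an initial path. Our reversible vertices play the role of its uncovered vertices. Revealing arrivals backwards is a standard device, which Aldous \cite{Ald} applied to nearest neighbor ancestry.

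Recovering latent distances has been studied for static geometric graphs, mostly with growing degrees \cite{AvL,HSJ,ACPV,HJM}. Dubin, Gorski and Michelen \cite{DGM} treat the giant component of a random geometric graph of constant average degree. Our setting differs in that $G_n$ has edges at every length scale. Penalizing vertices of high degree in first passage percolation was studied by Komj\'athy, Lapinskas, Lengler and Schaller \cite{KLLS}, and our Lemma~\ref{lem:linear} adapts a renormalization of Berger \cite{Ber}. The use of a percolation cluster to avoid moment assumptions follows Cox and Durrett \cite{CD}, and the use of rotation invariance follows Euclidean first passage percolation \cite{HN}.

\subsection{Notation}
We identify vertices with their positions and write $|u-v|$ for their distance. Let $P(v)$ be the set of parents of $v$. The \emph{ball of $v$} is the closed ball centered at $v$ that passes through its farthest parent. A \emph{chain} is a sequence of vertices, each a parent of the one before. We write $Q-b+a$ for $(Q\setminus\{b\})\cup\{a\}$, and $aI$ for the cube concentric with a cube $I$ and $a$ times as wide. The volume of the unit ball is $\omega_d$. Constants $c,C$ may depend on $d$ and $k$ and may change from line to line.

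We often generate the vertices by a unit intensity Poisson process on $\T^d\times(0,\infty)$, whose second coordinate is the \emph{birth time}. The first $n$ arrivals give $G_n$. The same rule defines a graph from a Poisson process on $\R^d\times(0,\infty)$.

\subsection{Organization}
Section~\ref{sec:warmup} proves Theorem~\ref{thm:universal}. Section~\ref{sec:torus} gives matching bounds for embedded root finding. Section~\ref{sec:geometry} proves Theorem~\ref{thm:geometry}, and Section~\ref{sec:graph} completes the proof of Theorem~\ref{thm:root}. Section~\ref{sec:open} lists open questions.

\section{Warm-up: Root finding in an arbitrary metric space}\label{sec:warmup}

In this section the vertices are $n\ge k$ points of any metric space, with distinct pairwise distances.

\subsection{Seeds and lineages}

\begin{defn}[Seed]
A $k$-clique $S$ is a \emph{seed} of $G_n$ if some ordering of the vertices begins with $S$ and gives every other vertex exactly $k$ earlier neighbors. We call these neighbors its \emph{$S$-parents}, and define $S$-ancestors accordingly. The seed is \emph{consistent} if every $u\notin S$ is closer to each of its $S$-parents than to any of its other $S$-ancestors.
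\end{defn}

The set $[k]$ is a consistent seed. We describe the others in terms of the true order.

\begin{defn}[Lineage and reversible vertices]
The \emph{lineage} of a set $Q_0$ of $k$ vertices is the following sequence. While $Q_i\ne[k]$, let $b_i$ be the youngest vertex of $Q_i$ and put $Q_{i+1}=P(b_i)$. Step $i$ is \emph{legal} if
\begin{enumerate}
\item[(i)] $Q_{i+1}=Q_i-b_i+a_i$ for some vertex $a_i$, and
\item[(ii)] $a_i$ is closer to each vertex of $Q_i$ than to any of $b_0,\dots,b_{i-1}$.
\end{enumerate}
We say that $b_i$ \emph{leaves} and $a_i$ \emph{enters}. A vertex $v$ is \emph{reversible} if $v\le k$, or if every step of the lineage of $P(v)$ is legal. Let $\U$ be the set of reversible vertices.
\end{defn}

Whether $v$ is reversible does not depend on later arrivals.

\begin{lem}\label{lem:seeds}
The seeds can be listed in polynomial time, and each seed $S$ has the following properties.
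\begin{enumerate}
\item[(a)] The $S$-parents do not depend on the ordering and are computable in polynomial time. For $v>\max S$ they are the true parents.
\item[(b)] Every step of the lineage of $S$ satisfies \textup{(i)}. The set of $S$-parents of $a_i$ is $Q_i$, and $b_0,\dots,b_{i-1}$ are $S$-ancestors of $a_i$.
\item[(c)] If every step of the lineage of $S$ is legal, then $S\subseteq\U$. This holds in particular if $S$ is consistent.
\end{enumerate}
\end{lem}

\begin{proof}
Call an ordering as in the definition of a seed a witness. If $u\notin S$ has degree $k$, then all its neighbors precede it in every witness, and deleting $u$ leaves a witness for the smaller graph. Conversely, a witness for the smaller graph extends by placing $u$ last. The last vertex of a witness, if outside $S$, has degree $k$. Hence a clique $S$ is a seed exactly when repeatedly deleting vertices of degree $k$ outside $S$, in any order, leaves only $S$. These deletions reveal the $S$-parents. Deleting $n,n-1,\dots,\max S+1$ in turn completes (a).

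For (b), suppose inductively that $Q_i\neq[k]$ is a seed of $G_{b_i}$ which gives each vertex outside $Q_i$ its $S$-parents. The neighborhood of $b_i$ in $G_{b_i}$ is $Q_{i+1}$. Since $Q_i$ is a clique, (i) follows. The vertex that follows $Q_i$ in a witness is adjacent to all of $Q_i$, so it is $a_i$. Deleting $b_i$ gives a witness for $Q_{i+1}$ in $G_{b_i-1}$, and by (a) the induction continues. Since $a_{j-1}$ and $b_j$ are $S$-parents of $a_j$, the claim about ancestors follows.

For (c), each vertex of $S$ either lies in $[k]$ or equals some $b_i$, and the lineage of $P(b_i)$ is a final part of the lineage of $S$. By (b), consistency implies (ii).
\end{proof}

\subsection{Long lineages are rarely legal}
Suppose the vertices have birth times. A lineage is \emph{legal down to time $s$} if it reaches, by legal steps, a set all of whose vertices were born by time $s$. The next lemma is the only source of the assumption $k\ge4$.

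\begin{lem}\label{lem:block}
For $k\ge4$ there are $\theta>1$ and $C_0$, depending only on $k$, such that the following holds. Give the points of a finite metric space with distinct distances independent uniform birth times in $(0,t)$. For every fixed set $Q$ of $k$ points and every $0<s<t$,
\[
\P\{\text{the lineage of $Q$ is legal down to time $s$}\}\le C_0(s/t)^\theta.
\]
\end{lem}

\begin{proof}
Let $s_1>s_2$ be the two largest birth times in $Q$, and let $b$ and $c$ be the vertices born at these times. Let $J$ be the event that all steps up to and including the departure of $c$ exist and are legal. Condition on the birth times outside $Q$ and on the unordered set of birth times in $Q$. Then $(b,c)$ is uniform among the $k(k-1)$ ordered pairs, and it determines whether $J$ occurs. If it does, call the pair \emph{admissible}.

Define the following, whenever they exist.
\begin{itemize}
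\item For $b\in Q$, let $\alpha(b)$ be the nearest point to $b$ among those outside $Q$ born before $s_1$.
\item For $c\in Q$, let $\Gamma(c)$ consist of the two nearest points to $c$ among those outside $Q$ born before $s_2$.
\item For $u\notin Q$, let $f(u)$ be the point of $Q$ farthest from $u$.
\end{itemize}
Suppose $(b,c)$ is admissible. The first vertex to enter is $\alpha(b)$. Until $c$ leaves, the current set contains $Q-b$. So by (ii), each later vertex $u$ that enters, up to and including the departure of $c$, has $f(u)=b$. Just before $c$ leaves, the current set is $Q-b+p$ for some $p$, and then some $q$ enters. Thus
\begin{equation}\label{eq:decode}
\Gamma(c)=\{p,q\},\qquad f(q)=b,\qquad\text{and either } f(p)=b \text{ or } p=\alpha(b).
\end{equation}
In particular, each $c$ has at most two admissible partners $b$. Call $c$ \emph{double} if it has two, say $b$ and $b'$. In that case \eqref{eq:decode} shows that $\Gamma(c)=\{\alpha(b),\alpha(b')\}$ and that $f\circ\alpha$ exchanges $b$ and $b'$.

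We claim that $b$ is then not double. Since $\alpha(b)\in\Gamma(c)$ was born before $s_2$, it also lies in $\Gamma(b)$. If $b$ had two partners $e,e'$, then $\alpha(b)\in\{\alpha(e),\alpha(e')\}$. As $f\circ\alpha$ exchanges $e$ and $e'$, we would get $b'\in\{e,e'\}$ and then $b\in\{e,e'\}$, which is impossible. The same argument applies to $b'$. So at most $k-2$ vertices are double.

Furthermore, no vertex is double unless some $\alpha(b)$ was born before $s_2$. Given only $s_1$ and $s_2$, this has probability at most $ks_2/s_1$. Therefore
\[
\P\{J\mid s_1,s_2\}\le g(s_1,s_2):=\frac{k+(k-2)\min(1,ks_2/s_1)}{k(k-1)}\le\frac2k,
\]
and the last inequality is strict with positive probability. The variable $s_2/t$ has density $k(k-1)x^{k-2}(1-x)$, so $\E[t/s_2]=k/(k-2)$. Hence $\E[(t/s_2)\,g]<2/(k-2)\le1$. By dominated convergence there is $\theta\in(1,2)$ such that
\[
\beta:=\E\big[(t/s_2)^\theta g\big]<1.
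\]
Both $\theta$ and $\beta$ depend only on $k$.

Now reveal the birth times in decreasing order. Once $s_2$ is reached, the current set is known, and the remaining times are independent and uniform in $(0,s_2)$. We can therefore repeat the argument. This gives times $t=\tau_0>\tau_1=s_2>\tau_2>\cdots$ with $\E[(t/\tau_i)^\theta\one_{J_i}]\le\beta^i$, where $J_i$ is the event that the first $i$ rounds are legal. If the lineage is legal down to $s$, then for some $i$ the event $J_i$ occurs and $\tau_i>s\ge\tau_{i+1}$. Given the first $i$ rounds, the last inequality has probability at most $k(s/\tau_i)^{k-1}\le k(s/\tau_i)^\theta$. Summing over $i$ proves the lemma with $C_0=k/(1-\beta)$.
\end{proof}

\begin{alg}\label{alg:embedded}
List the seeds, and return the union of those that are consistent.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
\textsc{Correctness.} The seed $[k]$ is consistent and contains the root.

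\textsc{Confidence set size.} By Lemma~\ref{lem:seeds}, the output is contained in $\U$. For $i>2k$, condition on vertex $i+1$ and on the set of the first $i$ points. Generate the order of these points by uniform times in $(0,1)$. By Markov's inequality, the $k$th smallest time is at most $2k/i$ with probability at least $1/2$, and this event is independent of the order. Lemma~\ref{lem:block} now gives $\P\{i+1\in\U\}\le2C_0(2k/i)^\theta$, which is summable in $i$.

\textsc{Runtime.} This is polynomial by Lemma~\ref{lem:seeds}.
\end{proof}

\section{Tight bounds for embedded root finding}\label{sec:torus}

We now return to uniform points on the torus.

\subsection{Structural information}
We first show that chains of late vertices do not travel far.

\begin{lem}\label{lem:tame}
There are $c,A_0>0$ such that the following holds. Let $I$ be a cube of side $\sigma$ in $\R^d$, or in $\T^d$ with $\sigma\le1/20$. Let $A\ge A_0$ and $t=A\sigma^{-d}$. There are events $E_0,E_1,\dots$, with $E_r$ determined by the points in $5I\times(2^{r-1}t,2^{r+1}t]$ and $\P\{E_r\}\le\exp(-(2^rA)^c)$, such that if none of them occurs, then:
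\begin{enumerate}
\item[(a)] every point of $3I$ is within $\sigma A^{-c}$ of $k$ vertices born by time $t$;
\item[(b)] in every chain of vertices born after $t$ that starts at some $v\in I$, all the balls lie within $\sigma A^{-c}$ of $v$.
\end{enumerate}
\end{lem}

If none of these events occurs, we call $I$ \emph{$A$-tame}.

\begin{proof}
Put $s=2^rt$, $h=(2^rA)^{1/(4d)}$, $a=(h/s)^{1/d}\le\sigma h^{-3}$ and $m=\lceil h^2\rceil$. Let $E_r$ be the union of two events. The first is that some point of $3I$ is within distance $a$ of fewer than $k$ vertices born in $(s/2,s]$. Covering $3I$ by cubes of diameter $a$ bounds its probability by $C2^rAe^{-ch}$. The second is that $3I$ contains $m$ vertices, born at decreasing times in $(s,2s]$, with consecutive distances at most $a$. The expected number of such sequences is at most $3^d2^rA(Ch)^{m-1}/m!$. This proves the probability bound.

Part (a) follows from the case $r=0$. For (b), as long as the chain stays in $3I$, the radii of the balls of its vertices born in $(s,2s]$ sum to at most $ma\le2\sigma/h$. The sum over $r$ is at most $C\sigma A^{-1/(4d)}$. Hence the chain never leaves $3I$, and (b) follows.
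\end{proof}

Covering the torus by cubes shows that, for every $\eta>0$, the following event has probability tending to one as $m\to\infty$:
\begin{equation}\label{eq:late}
\text{in every chain that avoids $[m]$, all balls lie within $\eta$ of the first vertex.}
\end{equation}
On this event, every edge longer than $\eta$ has both endpoints in $[m]$.

\subsection{Upper bound on the confidence set size}
Let $\U$ now denote the set of reversible vertices in the whole infinite process.

\begin{prop}\label{prop:tail}
For $k\ge4$ there is $s>0$ such that $\E e^{s|\U|}<\infty$.
\end{prop}

Thus, for every $n$, Algorithm~\ref{alg:embedded} returns $O(\log(1/\e))$ vertices with probability at least $1-\e$.

\begin{proof}
Choose $\eta\in(0,1)$ with $\theta(1-\eta)^2>1$. Next choose an integer $q\ge20$ so large that $M=q^d$ and $\kappa=C_0M^{-\theta}$ satisfy
\begin{equation}\label{eq:kappa}
2\kappa^{(1-\eta)^2}\le1/(8M).
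\end{equation}
Finally let $A$ be large, and put $t_\ell=AM^\ell$. A \emph{cell} of level $\ell\ge0$ is a set $I\times(t_\ell,t_{\ell+1}]$, where $I$ is a cube of the grid of side $q^{-\ell}$. Inclusion of cubes makes the cells an $M$-ary tree, with a single top cell at level $0$. Two cells are \emph{close} if they have the same level and their cubes satisfy $5I\cap5I'\ne\varnothing$. Let $n_\nu$ be the number of vertices in a cell $\nu$, and $N_\nu$ the number of reversible ones. The $n_\nu$ are independent Poisson variables with a common mean.

\smallskip\noindent\textbf{Step 1: Separating several lineages.}
Fix distinct cells $\nu_1,\dots,\nu_j$. For $i=1,\dots,j$ in turn, walk up the tree from $\nu_i$ until reaching the top cell or a cell close to one in $\Pi_1\cup\dots\cup\Pi_{i-1}$. Let $\Pi_i$ be the possibly empty set of cells visited strictly before that one. Put
\[
\Pi=\Pi_1\cup\dots\cup\Pi_j,\qquad\lambda_i=|\Pi_i|,\qquad\Lambda=\lambda_1+\dots+\lambda_j.
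\]
No two cells of $\Pi$ are close. Given the earlier cells and $\lambda_i$, there are at most $(11^d\Lambda+1)M^{\lambda_i}$ choices for $\nu_i$. So the number of tuples $(\nu_1,\dots,\nu_j)$ with a given value of $\Lambda$ is at most
\begin{equation}\label{eq:count}
2^{\Lambda+j}(11^d\Lambda+1)^jM^\Lambda.
\end{equation}

\smallskip\noindent\textbf{Step 2: The probability that all are legal.}
Choose a uniform vertex $v_i$ in each $\nu_i$, and let $F$ be the event that all $v_i$ exist and are reversible. We claim that
\begin{equation}\label{eq:F}
\P\{F\}\le2^{\Lambda+1}\kappa^{(1-\eta)\Lambda-j}.
\end{equation}
We may assume $\Lambda\ge1$. Consider a cell $\nu\in\Pi_i\setminus\{\nu_i\}$, with cube $I$ and level $\ell$. If $v_i$ exists, it lies in $I$ and was born after $t_{\ell+1}$. Let $Y_\nu$ indicate that $v_i$ exists, that the lineage of $P(v_i)$ is legal down to $t_\ell$, and that $3I$ contains the balls of $v_i$ and of all vertices that have left by then.

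Condition on the positions of all vertices, on the birth times larger than $t_{\ell+1}$, and on the choices of the $v_i$ born after that time. This determines the variables $Y$ of levels larger than $\ell$. The remaining birth times are independent and uniform in $(0,t_{\ell+1})$, and $Y_\nu$ depends only on those of the points in $3I$. Hence the variables $Y_\nu$ of level $\ell$ are conditionally independent. By Lemma~\ref{lem:block} each has conditional mean at most $\kappa$, so $\kappa^{-Y_\nu}$ has conditional mean at most $2$. Working through the levels gives
\begin{equation}\label{eq:Y}
\E\,\kappa^{-\sum_\nu Y_\nu}\le2^\Lambda.
\end{equation}

Let $W$ be the number of cells in $\Pi$ whose cube is not $A$-tame. The vertex $v_i$ and the vertices that leave its lineage form a chain. So on $F$, Lemma~\ref{lem:tame} gives $\sum_\nu Y_\nu\ge\Lambda-j-W$. For fixed $r$, the events $E_r$ belonging to the cells of $\Pi$ are independent, since they concern disjoint regions of space-time. If $W>\eta\Lambda$, then for some $r$ more than $\eta\Lambda/(2(r+1)^2)$ of them occur. Therefore, for $A$ large enough,
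\[
\P\{W>\eta\Lambda\}\le2^\Lambda\sum_{r\ge0}\exp\Big(-\frac{\eta\Lambda(2^rA)^c}{2(r+1)^2}\Big)\le(2\kappa)^\Lambda.
\]
Together with \eqref{eq:Y} and Markov's inequality, this proves \eqref{eq:F}.

\smallskip\noindent\textbf{Step 3: Summation.}
For $s\le1$ we have $e^{sN_\nu}-1\le sN_\nu e^{n_\nu}$. By H\"older's inequality, \eqref{eq:F} and \eqref{eq:kappa},
\[
\E\prod_{i=1}^j\big(e^{sN_{\nu_i}}-1\big)\le s^j\,\E\Big[\one_F\prod_{i=1}^jn_{\nu_i}e^{n_{\nu_i}}\Big]\le(Cs)^j\,\P\{F\}^{1-\eta}\le(Cs)^j(8M)^{-\Lambda}.
\]
By \eqref{eq:count} and the inequality $(\Lambda+1)^j\le j!\,e^{\Lambda+1}$, the sum of this over all ordered $j$-tuples is at most $(Cs)^jj!$. Expanding $\prod_\nu(1+(e^{sN_\nu}-1))$ shows that $\E\exp(s\sum_\nu N_\nu)\le\sum_j(Cs)^j$, which is finite for small $s$. The number of vertices born by time $t_0$ is Poisson, so the Cauchy--Schwarz inequality completes the proof.
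\end{proof}

\subsection{Lower bound on the confidence set size}

\begin{prop}\label{prop:lower}
Let $d,k\ge2$ and $K\ge1$. For all sufficiently large $n$, every embedded algorithm that returns at most $K$ vertices misses the root with probability at least $e^{-CK}$.
\end{prop}

\noindent\textbf{The configurations.}
Choose $h$ with $K<2^h\le2K$, and put $r_i=100^{-i-1}$ and $t_i=r_i^{-d}$. In a fixed two-dimensional plane, define points $z_w$ and unit vectors $e_w$, indexed by binary words of length at most $h$. Choose $z_\varnothing$ and $e_\varnothing$ arbitrarily. Let $e_{w0}$ and $e_{w1}$ be the rotations of $e_w$ by $\pm\pi/3$, and let $z_{wa}=z_w+r_{|w|}e_{wa}$.

A \emph{cluster} $S_w$ consists of $k$ vertices. The $j$th of them to arrive lies within $\sigma/100$ of $z_w+j\sigma e_w$, where $\sigma=r_{|w|}/(100k)$. The clusters of $w$ and of all its extensions lie in $B(z_w,2r_{|w|})$. The balls $B(z_w,6r_i)$ with $|w|=i$ are disjoint.

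Call a word $w$ of length $i$ \emph{shielded} if $B(z_w,4r_i)$ contains only $S_w$, and every point at distance $5r_i$ from $z_w$ has $k$ vertices at distance less than $r_i$. Once this holds, the ball of any later arrival outside $B(z_w,5r_i)$ misses $B(z_w,4r_i)$. We prescribe the following patterns, in which vertices outside the clusters are called \emph{guards}.
\begin{itemize}
\item The arrivals in $\T^d\times(0,t_0]$ are $S_\varnothing$, followed by guards that shield $\varnothing$. Consecutive guards are within $r_0/k$ of each other, and the first $k$ are within $r_0/100$ of $z_\varnothing-5r_0e_\varnothing$.
\item For each $w$ of length $i<h$, the arrivals in $B(z_w,6r_i)\times(t_i,t_{i+1}]$ are $S_{w0}$, then $S_{w1}$, and then guards that shield $w0$ and $w1$. Consecutive guards are within $r_{i+1}/k$ of each other, and the first $k$ lie outside $B(z_w,5r_i)$.
\end{itemize}
Since $d\ge2$, the region available to the guards is connected. So each pattern can be realized with a fixed number of guards, on an open set of positions. Patterns of the second kind are rotated and rescaled copies of one another, and the scaling preserves space-time volume. Hence each of the $2^h$ patterns has probability at least a constant $p>0$, and they are independent.

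Let $\mathcal E$ be the event that all patterns occur and at most $n_0=C^h$ vertices are born by time $t_h$. For $C$ large, Markov's inequality gives $\P\{\mathcal E\}\ge p^{2^h}/2$.

\begin{claim}\label{claim:reverse}
Assume $\mathcal E$ occurs and $|w|=h$. Let $v_1,\dots,v_m$, where $m=k(h+1)$, be the vertices in the clusters of the prefixes of $w$, in order of arrival. Insert $v_m,\dots,v_1$ first, and then all other vertices in their original order. This produces the same embedded graph.
\end{claim}

\begin{proof}
Let $p_1,\dots,p_k$ and $y_1,\dots,y_k$ be the clusters of words $u$ and $ua$, with $|u|=i$. All the vectors $y_j-p_{j'}$ are within $r_i/50$ of $r_ie_{ua}$, and $\langle e_u,e_{ua}\rangle=1/2$. So $|y_j-p_{j'}|$ decreases in $j'$ and increases in $j$. For the same reason, the clusters of proper extensions of $ua$ are farther from $p_{j'}$ than $y_k$ is. Also $u$ is shielded at time $t_i$, and $|z_{u0}-z_{u1}|=\sqrt3\,r_i$. It follows that
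\[
P(y_j)=\{p_j,\dots,p_k,y_1,\dots,y_{j-1}\}.
\]
Thus in the original order each $v_l$ is joined to the $k$ preceding terms of the sequence, or to all of them if there are fewer. The same comparisons show that in the reversed order it is joined to the $k$ following terms. These are the same edges.

Every other vertex gains as predecessors only those $v_l$ born after it. So it suffices to check that its ball contains none of them. Consider first a vertex of $S_{ua}$, where $ua$ is not a prefix of $w$. Its ball has radius at most $1.1r_i$. The only later cluster vertices it can contain belong to $ua$ or its extensions, and none of these is a $v_l$.

The ball of a vertex outside the clusters contains no later cluster vertex at all. For the first $k$ guards of the initial pattern, the radius is at most $5.1r_0$, while later clusters are at distance at least $5.4r_0$. In a pattern that shields words of length $i$, each guard after the first $k$ has a ball of radius at most $r_i$. It is at distance at least $4r_i$ from every $z_u$ with $|u|=i$, so its ball misses $B(z_u,2r_i)$. Any other such vertex born in $(t_i,t_{i+1}]$ lies outside $B(z_u,5r_i)$ for all $|u|=i$, and shielding applies.
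\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $n\ge n_0$, and let $H$ be the output. On $\mathcal E$, the set $H$ misses the vertex $v_m$ of at least one of the $2^h$ words $w$. Fix $w$ and the labels of $v_1,\dots,v_m$; there are at most $2^hn_0^m$ possibilities. The reordering in Claim~\ref{claim:reverse} is then a fixed permutation of $x_1,\dots,x_n$. It preserves their law and the input to the algorithm, and it makes $v_m$ the root. Consequently
\[
p^{2^h}/2\le\P\{\mathcal E\}\le2^hn_0^m\,\P\{1\notin H\}.
\]
Since $2^hn_0^m=e^{O(h^2)}$ and $2^h\le2K$, the proposition follows.
\end{proof}

\section{Recovering the geometry from the graph}\label{sec:geometry}

In this section $d,k\ge2$ and $L=n^{1/d}$. Give each edge the weight
\[
w(uv)=\big(\min\{\deg u,\deg v\}\big)!\,,
\]
and let $T(u,v)$ be the least weight of a path from $u$ to $v$.

\begin{prop}\label{prop:shape}
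There are $\mu\ge\gamma>0$ and $\delta>0$ such that, for every $\eta>0$ and $m\ge1$, the following hold in $G_n$ with probability tending to one.
\begin{enumerate}
\item[(a)] For all vertices $u,v$, we have $T(u,v)\ge\gamma L(\dist(u,v)-\eta)$.
\item[(b)] There is a set $\Cs\supseteq[m]$ of at least $(1-\eta)n$ vertices such that $|T(u,v)/(\mu L)-\dist(u,v)|\le\eta$ for all $u,v\in\Cs$ with $\dist(u,v)\le\delta$.
\end{enumerate}
\end{prop}

For the proof, scale the torus by $L$ and generate the order by independent uniform birth times in $(0,1]$. We compare $G_n$ with the graph $G$ formed by the Poisson points in $\R^d\times(0,1]$. For $p\le1/2$, the point probabilities of $\mathrm{Bin}(n,p)$ are at most a constant times those of $\mathrm{Poisson}(np)$. Hence
\begin{equation}\label{eq:transfer}
\P_{G_n}\{E\}\le C\,\P_G\{E\}\quad\text{if $E$ is determined by the points in a ball of radius $L/4$.}
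\end{equation}
The next three lemmas concern $G$.

\subsection{Long edges are not shortcuts}

\begin{lem}\label{lem:heavy}
There is $c_0>0$ such that the following holds for all large $r$. There is an event $D(x,r)$, determined by the points in $B(x,3r)$ and of probability at least $1-r^{-c_0}$, on which every vertex of $B(x,r)$ that has an edge of length at least $r$ also has at least $c_0\log r$ edges shorter than $r$.
\end{lem}

\begin{proof}
First add a vertex $v$ born before a small time $s$. Let $y_1$ be the first other arrival in the ball around $v$ of volume $V_0=s^{-1/2}$, and let $y_{i+1}$ be the first arrival closer to $v$ than $y_i$. The ball around $v$ through $y_i$ has volume $V_i=V_0U_1\cdots U_i$, where the $U_i$ are independent and uniform in $(0,1)$. Given these volumes, the wait for $y_{i+1}$ is exponential with rate $V_i$.

Let $m=\lfloor\frac14\log V_0\rfloor$. By Chernoff's and Markov's inequalities, the following all hold except with probability $s^c$: the vertex $y_1$ is born after $s$; we have $V_m\ge V_0^{1/2}$; the vertex $y_m$ is born by time $1$; and $U_i<2^{-d}$ for at least $2^{-d-1}m$ indices $i\le m$. For each such index, $v$ is the nearest predecessor of $y_i$. So $v$ has at least $c\log(1/s)$ neighbors within distance $Cs^{-1/(2d)}$.

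Now take $s=r^{-d+\epsilon}$ for a small constant $\epsilon>0$. Let $D(x,r)$ be the event that every vertex of $B(x,r)$ born by time $s$ has the properties above, and that every open ball of radius $r/2$ inside $B(x,3r)$ contains $k$ vertices born by time $s$. By Mecke's formula and a covering argument, it fails with probability at most $Cr^ds^{1+c}+Ce^{-cr^\epsilon}\le r^{-c_0}$.

Suppose $u\in B(x,r)$ has an edge of length at least $r$. The ball centered at the younger endpoint and passing through the older one contains a ball of radius $r/2$ inside $B(x,3r)$. Its interior has fewer than $k$ vertices older than the center. So on $D(x,r)$ both endpoints were born by time $s$, and the lemma follows.
\end{proof}

Define $w^-(uv)\le w(uv)$ in the same way as $w$, but count only edges of length at most $|u-v|$ in the two degrees. Let $F(x,r,\gamma)$ be the event that some path inside $B(x,3r)$, with endpoints at distance at least $r$, has $w^-$-weight less than $\gamma r$. This event is determined by the points in $B(x,15r)$.

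\begin{lem}\label{lem:linear}
There is $\gamma_0>0$ such that $\P\{F(0,r,\gamma_0)\}\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
Write $p(r,\gamma)=\P\{F(0,r,\gamma)\}$, where $\gamma\le1$. Let $\lambda=r^\beta$ for a small constant $\beta>0$. Cover $B(0,3\lambda r)$ by $C\lambda^{2d}$ balls $B(y,r/\lambda)$, and also by $C\lambda^d$ balls $B(x,r/2)$. Suppose that all the events $D(y,r/\lambda)$ occur, and that $F(x,r,\gamma)$ does not occur at two centers more than $30r$ apart.

Consider a path in $B(0,3\lambda r)$ whose endpoints are at distance at least $\lambda r$. If it has an edge of length at least $r/\lambda$, its weight is at least $\lceil c_0\log(r/\lambda)\rceil!>\lambda r$. Otherwise, cut it into consecutive pieces, ending each piece at its first vertex at distance at least $r$ from its start. Each piece has displacement at most $r(1+1/\lambda)$. All complete pieces of weight less than $\gamma r$ lie in a set of diameter $36r$. Discard the part of the path from the first such piece to the last, and also the final incomplete piece. At least $(\lambda-37)/(1+1/\lambda)\ge\lambda-38$ pieces remain, each of weight at least $\gamma r$. Since distant events $F$ are independent,
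\[
p\big(\lambda r,\gamma(1-38/\lambda)\big)\le C\lambda^{2d}\big(p(r,\gamma)^2+(r/\lambda)^{-c_0}\big).
\]
If $\beta$ is small and $r\ge r_0$ is large, the bound $p\le r^{-2c_0/3}$ therefore passes from scale $r$ to scale $r^{1+\beta}$. For $r\in[r_0,r_0^{1+\beta}]$ and $\gamma=r_0^{-1-\beta}$ we have $p(r,\gamma)=0$, since weights are at least $1$. Every large scale is reached from this interval, and the product of the factors $1-38/\lambda$ along the way is bounded away from zero.
\end{proof}

\subsection{Late edges connect nearby vertices}

\begin{lem}\label{lem:good}
For every $\epsilon>0$ there are $R,M>0$, a time $\tau\in[R^{-d},1]$, and a translation invariant rule that declares each cube $I$ of side $R$ good or bad, with the following properties. A cube is good with probability at least $1-\epsilon$. Goodness depends only on the Poisson points over $45I$, and is unaffected by changing birth times within $(0,\tau)$. If $I$ is good, then it contains a vertex of $G$, and $T(u,v)\le M$ for all vertices $u,v$ of $G$ in $3I$.
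\end{lem}

\begin{proof}
Rescale so that $I$ has side $1$ and $G$ is observed at time $R^d$. Choose $A$ so large that $9I$ is $A$-tame with probability at least $1-\epsilon/2$, the distance $9A^{-c}$ in Lemma~\ref{lem:tame} is at most $10^{-3}$, and $t=9^{-d}A\ge2$. At any time after $t$, divide the vertices of $5I$ into \emph{classes}: the components formed by the edges inside $5I$ that were created after $t$. We claim that, almost surely on the event that $9I$ is tame, the vertices of $3I$ lie in one class at all sufficiently large times.

Assume property (a) of Lemma~\ref{lem:tame}, which is determined at time $t$. Suppose that, at some stopping time, $3I$ meets two classes. Following a segment from one to the other, we find two vertices in different classes, within $10^{-3}$ of $3I$ and at distance $\rho\le2\cdot10^{-3}$. If two vertices within $2\rho$ of their midpoint lie in different classes and are at distance less than $0.9\rho$, move to that pair and update $\rho$. This procedure terminates, after a total displacement of at most $0.04$. We obtain $a,b\in4I$ in different classes, at distance $\rho$, with no such pair near their midpoint $z$.

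With conditional probability $100^{-3d}$, the next three arrivals $y_1,y_2,y_3$ in $B(z,\rho)$ fall within $\rho/100$ of $(3a+b)/4$, $(a+3b)/4$ and $z$, respectively. Suppose they do. The nearest predecessor of $y_1$ is within $0.52\rho$ of $a$, so $y_1$ joins the class of $a$. Likewise $y_2$ joins the class of $b$. Both are within $0.27\rho$ of $y_3$. No other vertex is, because it would be within $0.78\rho$ of both $a$ and $b$. Since $k\ge2$, the vertex $y_3$ is joined to $y_1$ and $y_2$, and the two classes merge.

Thus, if $3I$ meets two classes at arbitrarily large times, then almost surely there are infinitely many mergers of classes meeting $4I$. But if $9I$ is tame, each such class contains one of the finitely many vertices of $5I$ born by time $t$. This proves the claim.

Call $I$ good if $9I$ is tame and, at time $R^d$, the vertices of $3I$ lie in one class and $9I$ has at most $N$ vertices. This has probability at least $1-\epsilon$ if first $R$ and then $N$ is large. By property (a), a vertex of $5I$ born after $t$ has all its neighbors in $9I$. So each edge used to form the classes has weight at most $N!$. We may take $M=N\cdot N!$ and $\tau=t/(2R^d)$.
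\end{proof}

\subsection{Weighted distances are asymptotically Euclidean}
Tile $\R^d$ by cubes of side $R$. The good cubes form a stationary site percolation on $\Z^d$, whose range of dependence does not depend on $\epsilon$. For small $\epsilon$ we use the following standard consequences of domination by product measures \cite{LSS} and of the contour argument of \cite{AP}.
\begin{itemize}
\item There is a unique infinite cluster $\K$, and $\epsilon':=\P\{0\notin\K\}\to0$ as $\epsilon\to0$.
\item The distance from $0$ to $\K$ has moments of all orders.
\item For $r\ge C|y-z|$, the probability that $y,z\in\K$ and their graph distance in $\K$ exceeds $r$ is at most $Ce^{-cr}$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
We may assume $\eta$ is small. In this proof distances are measured in the scaled space.

\smallskip\noindent\textbf{Step 1: The lower bound, and locality.}
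Fix $\beta>0$ with $d\beta<c_0(1-\beta)$. Call an edge \emph{long} if its length is at least $L^{1-\beta}$, and \emph{short} otherwise. Cover the torus by $O(L^{d\beta})$ balls of radius $L^{1-\beta}$. By Lemma~\ref{lem:heavy} and \eqref{eq:transfer}, with high probability every endpoint of a long edge of $G_n$ has at least $c\log L$ short edges. The same holds in $G$ for the long edges that have an endpoint in $B(0,L)$. To see this, cover $B(0,2L)$ as before, and cover each shell $B(0,2^{i+1}L)\setminus B(0,2^iL)$, $i\ge1$, by $O(1)$ balls of radius $2^{i-1}L$. All these long edges have weight greater than $L^2$.

Apply Lemma~\ref{lem:linear} with $r=\eta L$ at finitely many centers, and cut paths into pieces as in its proof. With high probability, every path of short edges from $u$ to $v$, in the torus or in $B(0,L)$, has weight at least $\frac{\gamma_0}2(|u-v|-\eta L)$. This proves (a).

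For a point $z$, define $T^z$ in the same way as $T$, but use only short edges inside $B(z,L/10)$ and count only short edges in the degrees. It is determined by the points in $B(z,L/4)$. On the events above, the two weights of such an edge agree whenever either is at most $L^2$. Hence in both $G_n$ and $G$, with high probability,
\begin{equation}\label{eq:local}
\min\{T(u,v),\gamma_0L/100\}=\min\{T^z(u,v),\gamma_0L/100\}\quad\text{for all }u,v\in B(z,L/100).
\end{equation}

\smallskip\noindent\textbf{Step 2: The limit in $G$.}
Since $R$ may be taken arbitrarily large in Lemma~\ref{lem:good}, the graph $G$ is almost surely connected. For $z\in\Z^d$, take the site of $\K$ nearest to $z$, breaking ties in a translation invariant way, and let $v_z$ be the oldest vertex in its cube. By the facts above, $T(v_0,v_z)$ is integrable. By Kingman's subadditive ergodic theorem, $T(v_0,v_{je_1})/j$ converges almost surely to a constant, which we write as $\mu R$.

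Let $o(x)$ be the vertex nearest to $x\in\R^d$. The variables $T(o(x),v_z)$, where $z$ indexes the cube containing $x$, form a tight family. By rotation invariance, the law of $T(o(0),o(x))$ depends only on $|x|$. Therefore
\[
T(o(0),o(x))/|x|\to\mu\quad\text{in probability as }|x|\to\infty.
\]
In particular $\mu$ does not depend on $\epsilon$, and $\mu>0$ by Step 1. Apply this limit to the pairs of points of an $\eta'L$-net of $B(0,L)$. With high probability, every vertex of $B(0,L)$ in a cube of $\K$ is within weighted distance $C_\epsilon\eta'L$ of $o(x)$ for its nearest net point $x$. As $\eta'$ is arbitrary,
\begin{equation}\label{eq:shape}
\frac1L\max\big|T(u,v)-\mu|u-v|\big|\to0\quad\text{in probability,}
\end{equation}
where the maximum is over the vertices $u,v\in B(0,L)$ in cubes of $\K$.

\smallskip\noindent\textbf{Step 3: Early vertices, and the torus.}
A Poisson variable of mean $a\ge1$ has second moment at most $2a^2$. So by the Cauchy--Schwarz inequality, for $s\in\{\tau,1\}$, the vertices born by time $s$ in cubes outside $\K$ have intensity at most $s\sqrt{2\epsilon'}$. The same bound holds for every $s<\tau$, because $\K$ is unaffected by changing birth times within $(0,\tau)$.

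Choose $\delta<\min\{1/200,\gamma_0/(500\mu)\}$, and fix $m',\eta'>0$. Consider the following event: some set $\Cs_z$ of vertices of $B(z,2\delta L)$ contains all those born by time $m'/n$, omits at most $\eta'n$, and satisfies $|T^z(u,v)-\mu|u-v||\le\eta'L$ for all $u,v\in\Cs_z$. By \eqref{eq:local}, \eqref{eq:shape} and Markov's inequality, it fails in $G$ with probability at most $C(m'+1/\eta')\sqrt{\epsilon'}+o(1)$. The event does not depend on $\epsilon$, so its probability tends to one. By \eqref{eq:transfer}, the same is true in $G_n$.

Let $z$ range over a finite $\delta L$-net of the torus. Let $\Cs$ consist of the vertices that lie in $\Cs_z$ whenever they lie in $B(z,2\delta L)$. Any two vertices within $\delta L$ of each other share one of these balls. The first $m$ vertices are born by time $m'/n$ with probability at least $1-m/m'$. Taking $\eta'$ small and $m'$ arbitrarily large, and using \eqref{eq:local} again, proves (b). Finally, decrease $\gamma$ if necessary so that $\gamma\le\mu$.
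\end{proof}

\subsection{The reconstruction algorithm}
The algorithm has a parameter $\eta>0$ and uses the constants $\mu,\gamma,\delta$, which depend only on $d$ and $k$. Put $\hat T=T/(\mu L)$, $\delta'=\gamma\delta/(4\mu)$ and $h=\lceil\sqrt d/\delta'\rceil$.

\begin{alg}\label{alg:geometry}\leavevmode

\noindent\textbf{Step 1: Find reliable vertices.} Call $v$ \emph{located} if at least $\omega_d\eta^dn/2$ vertices $u$ satisfy $\hat T(u,v)\le2\eta$.

\noindent\textbf{Step 2: Estimate their distances.} For located $u,v$, let $\hat d(u,v)$ be the minimum of $\sum_{i<h}\hat T(u_i,u_{i+1})$ over sequences $u=u_0,\dots,u_h=v$ of located vertices in which each term of the sum is at most $\delta'$.

\noindent\textbf{Step 3: Extend to all vertices.} Among the seeds that consist of located vertices, choose $S$ so that the smallest estimated distance between two of its vertices is as large as possible. From each vertex $v$, follow $S$-parents until a located vertex $v^*$ is reached. Return $\hat d(u,v)=\hat d(u^*,v^*)$.
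\end{alg}

If a step cannot be carried out, the output is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
\textsc{Correctness.} Choose $m\ge k$ so that \eqref{eq:late} holds with probability at least $1-\zeta/3$. Apply Proposition~\ref{prop:shape} with a parameter smaller than both $\eta$ and $\omega_d\eta^d/4$. With high probability, every ball of radius $\eta$ contains at least $3\omega_d\eta^dn/4$ vertices. Then every vertex of $\Cs$ is located. Conversely, every located vertex is within $\hat T$-distance $2\eta$ of a vertex of $\Cs$, and by part (a) it is within torus distance $C\eta$ of that vertex.

If $u,v$ are located and $\hat T(u,v)\le\delta'$, then $\dist(u,v)\le\delta/4+\eta$ by part (a). So $|\hat T(u,v)-\dist(u,v)|\le C\eta$ by part (b). The triangle inequality now gives $\hat d\ge\dist-Ch\eta$ on located vertices. For the reverse bound, divide a geodesic into $h$ segments of length at most $\delta'/2$, and choose a vertex of $\Cs$ within $\eta$ of each division point. Thus Step 2 has error at most $C_1\eta$, for a constant $C_1>1$.

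With probability $1-O(\eta^d)$, the first $k$ vertices are pairwise at distance at least $3C_1\eta$. The seed $[k]$ is located, so the vertices of $S$ are then pairwise at distance at least $C_1\eta>\eta$. Since $S$ is a clique, \eqref{eq:late} gives $S\subseteq[m]$. All vertices of $[m]$ are located. By Lemma~\ref{lem:seeds}(a), the walk in Step 3 is therefore a true chain, and it avoids $[m]$ until its last vertex. So $\dist(v,v^*)\le\eta$ for every $v$, again by \eqref{eq:late}. Taking $\eta$ small in terms of $\zeta$ proves the error bound.

\textsc{Runtime.} The weights have $O(n\log n)$ bits. Steps 1 and 2 are shortest path computations, and Step 3 is polynomial by Lemma~\ref{lem:seeds}.
\end{proof}

\section{Graph root finding}\label{sec:graph}

It remains to run Algorithm~\ref{alg:embedded} with estimated distances. These are too coarse to test late seeds. However, late seeds have small diameter, so we can discard them for that reason. The algorithm has parameters $\xi$, $\zeta$ and $K$, depending on $\e$.

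\begin{alg}\label{alg:graph}\leavevmode

\noindent\textbf{Step 1: Recover the geometry.} Compute $\hat d$ with accuracy $\zeta$, using Theorem~\ref{thm:geometry}.

\noindent\textbf{Step 2: Test the seeds.} Accept a seed $S$ if it passes two tests. First, $\hat d(u,v)\ge2\xi$ for all distinct $u,v\in S$. Second, $\hat d(u,p)\le\hat d(u,q)+2\zeta$ whenever $p$ is an $S$-parent of $u$ and $q$ is an $S$-ancestor of $u$ that is not an $S$-parent. Return the union of the accepted seeds if it has at most $K$ vertices, and the empty set otherwise.
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
The lower bound follows from Proposition~\ref{prop:lower}. For the upper bounds, choose first $\xi=c\e^{1/d}$, then $m$, and then $\zeta<\min(\xi,\e/5)$, so that for large $n$ each of the following fails with probability at most $\e/5$.
\begin{enumerate}
\item The first $k$ vertices are pairwise at distance at least $3\xi$.
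\item Every edge longer than $\xi$ has both endpoints in $[m]$.
\item The distances between distinct pairs of vertices of $[m]$ differ by more than $4\zeta$.
\item All estimates $\hat d$ have error at most $\zeta$.
\end{enumerate}
Assume that all four hold.

\textsc{Correctness.} By (1) and (4), the seed $[k]$ is accepted.

\textsc{Confidence set size.} Let $S$ be an accepted seed. Its edges are longer than $\xi$, so by (2) its whole lineage lies in $[m]$. If some step were illegal, then by Lemma~\ref{lem:seeds}(b), (3) and (4), the vertex entering at that step would fail the second test. Hence $S\subseteq\U$ by Lemma~\ref{lem:seeds}(c). For $k\ge4$, Proposition~\ref{prop:tail} gives $|\U|\le c_1\log(1/\e)$ except with probability $\e/5$, and we take this bound as $K$.

For $k\in\{2,3\}$, note that a cube of diameter $\xi$ contains at most $k$ vertices with a parent at distance greater than $\xi$. So only $O(\xi^{-d})=O(1/\e)$ edges are longer than $\xi$, and $K=O(1/\e)$ suffices.

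\textsc{Runtime.} Both steps take time polynomial in $n$, by Theorem~\ref{thm:geometry} and Lemma~\ref{lem:seeds}.
\end{proof}

\section{Conclusion and open questions}\label{sec:open}

For $d\ge2$, two neighbors per vertex are enough for a growing nearest neighbor graph to determine its geometry. With at least four, the optimal confidence set has size $\Theta(\log(1/\e))$ whether or not the geometry is observed. We have not determined the optimal size for fewer neighbors.

\medskip\noindent\textbf{Question 1.} Is the optimal size also $\Theta(\log(1/\e))$ for $k=2$ and $k=3$?
\medskip

For $k=3$ it would suffice to extend Lemma~\ref{lem:block}. For $k=2$ that lemma is false in general metric spaces. Indeed, take a long initial segment of $1,3,9,\dots$ on the line, and let $Q$ be the $k$ smallest points. The lineage remains legal as long as the smallest vertex always leaves first, which has probability of order $(s/t)^{k-1}$. A proof for $k=2$ must therefore use more about the points, or about the starting set.

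\medskip\noindent\textbf{The geometry of the tree.} Lemma~\ref{lem:good} fails for $k=1$, since a tree offers no way around an early edge.

\medskip\noindent\textbf{Question 2.} Does the unlabeled nearest neighbor tree determine the distances between its vertices?

\medskip\noindent\textbf{Rates.} Our proof of Theorem~\ref{thm:geometry} gives no rate of convergence. It would be interesting to know how large $n$ must be in terms of $\e$ for Algorithm~\ref{alg:graph} to succeed, and whether distances can be recovered with error $n^{-1/d+o(1)}$.

\end{document}
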